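\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\DN}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Rl}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Laplace and Steklov eigenvalues under a Ricci bound]{Laplace and Steklov eigenvalues under nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

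\begin{abstract}
Consider a compact $n$-manifold with nonnegative Ricci curvature whose boundary has principal curvatures at least $\kappa>0$. We decide whether its Steklov eigenvalues and the Laplace eigenvalues of its boundary satisfy the sharp inequality $\sigma_m\le\lambda_m/((n-1)\kappa)$. The answer is yes for $n=3$ and no for every $n\ge4$. The inequality does hold in all dimensions if the $(n-2)$-Ricci curvature is nonnegative, or if $m$ exceeds a dimensional constant. The last fact follows from the bound $\sigma_m\le C_n\sqrt{\lambda_m}$, $m\ge3$, which we prove assuming only nonnegative Ricci curvature and convexity of the boundary.
\end{abstract}
\maketitle

\section{Introduction and main results}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary $\Sigma$ and outer unit normal $\nu$. We compare two spectra. One is that of the nonnegative Laplacian $\Delta$ of $\Sigma$,
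$$
0=\lambda_1\le\lambda_2\le\lambda_3\le\ldots
$$
The other is the Steklov spectrum
$$
0=\sigma_1<\sigma_2\le\sigma_3\le\ldots,
$$
that is, the spectrum of the Dirichlet-to-Neumann operator $\DN f=\partial_\nu\hat f$, where $\hat f$ denotes the harmonic extension of $f\in C^\infty(\Sigma)$. Both lists include multiplicities and start at index $1$.

The subject of this paper is the inequality
\begin{equation}\label{sharp}
\sigma_m\le\frac{\lambda_m}{(n-1)\kappa},
\end{equation}
which is an equality for $m\le n+1$ on the Euclidean ball of radius $1/\kappa$. Karpukhin~\cite{K} obtained it for $n\ge4$ when the Weitzenb\"ock curvature $W^{[2]}$ is nonnegative and the lowest $(n-2)$-curvature of $\Sigma$ satisfies $c_{n-2}\ge(n-2)\kappa>0$. For $n=3$ these assumptions mean $\Ric\ge0$ and $\II\ge\kappa$, and he obtained the constant $\frac{2}{3\kappa}$ instead of $\frac1{2\kappa}$. Xia and Xiong~\cite{XX} later proved~\eqref{sharp} for nonnegative sectional curvature and $\II\ge\kappa$. The comparison goes back to Wang and Xia~\cite{WX}, who assumed only $\Ric\ge0$ and $\II\ge\kappa$, but reached a weaker bound. Our first two theorems decide whether their assumptions suffice for~\eqref{sharp}. The curvature notions involved are recalled in Section~\ref{background}.

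\begin{theorem}\label{ThSharp}
Suppose that $\Ric\ge0$ and $c_{n-2}\ge(n-2)\kappa$ for a constant $\kappa>0$. Assume in addition one of the following:
\begin{itemize}
\item[(a)] $W^{[2]}\ge0$, which is automatic if $n=3$;
\item[(b)] the $(n-2)$-Ricci curvature of $M$ is nonnegative.
\end{itemize}
Then~\eqref{sharp} holds for all $m\ge1$. Equality holds for an index $m\ge2$ if and only if $M$ is a Euclidean ball of radius $1/\kappa$ and $m\le n+1$.
\end{theorem}

In particular, $\sigma_m\le\lambda_m/(2\kappa)$ on every $3$-manifold with $\Ric\ge0$ and $\II\ge\kappa$. For $n\ge4$, part (a) is Karpukhin's theorem; we include it because our proof does not depend on the dimension.

\begin{theorem}\label{ThExample}
For every $n\ge4$ there is a metric on $\mathbb{D}^2\times\mathbb{S}^{n-2}$ with $\Ric\ge0$, such that all principal curvatures of the boundary equal a constant $\kappa>0$ and
$$
\sigma_2>\frac{21}{20}\cdot\frac{\lambda_2}{(n-1)\kappa}.
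$$
\end{theorem}

\begin{remark}
The $(n-1)$-Ricci curvature is the ordinary Ricci curvature. Thus for $n\ge4$ condition (b) is the weakest nonnegativity condition on an intermediate Ricci curvature which implies~\eqref{sharp}.
\end{remark}

By Weyl's law $\sigma_m/\sqrt{\lambda_m}\to1$, so a bound linear in $\lambda_m$ has the wrong order of growth, as noted in~\cite{K}. The next theorem gives the right order, with a constant independent of the geometry.

\begin{theorem}\label{ThWeyl}
There is a constant $C_n$, depending only on $n$, such that if $\Ric\ge0$ and $\II\ge0$, then
\begin{equation}\label{weyl}
\sigma_m\le C_n\sqrt{\lambda_m}\qquad\text{for all }m\ge3.
\end{equation}
\end{theorem}

\begin{remark}
The range $m\ge3$ is optimal: a flat cylinder $\mathbb{T}^{n-1}\times[0,1]$ has $\lambda_2=0<\sigma_2$. There is no reverse inequality, since on $\mathbb{T}^{n-1}\times[0,\varepsilon]$ each $\sigma_m$ tends to $0$ with $\varepsilon$, while $\lambda_m$ does not change.
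\end{remark}

\begin{corollary}\label{Cor}
If $\Ric\ge0$ and $\II\ge\kappa>0$, then for all $m\ge1$
$$
\sigma_m\le\min\left\{2,\;C'_n\,m^{-1/n}\right\}\frac{\lambda_m}{(n-1)\kappa},
$$
where $C_n'$ depends only on $n$. In particular,~\eqref{sharp} holds for all $m\ge (C'_n)^n$.
\end{corollary}

For $n\ge4$, the best factor in front of $\lambda_m/((n-1)\kappa)$ valid for all $m$ under these assumptions therefore lies in $(\frac{21}{20},2]$. We do not determine it, nor do we optimize $C_n$.

Section~\ref{background} fixes notation and lists the known results that we use. Theorems~\ref{ThSharp}, \ref{ThExample} and~\ref{ThWeyl} are proved in Sections~\ref{SecSharp}, \ref{SecExample} and~\ref{SecWeyl}, and Corollary~\ref{Cor} in Section~\ref{SecCor}. The last section relates these results to the literature.

\section{Background in differential geometry}\label{background}

We write $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$ for the second fundamental form of $\Sigma$ and $H=\tr\II$. The function $c_p$ is the sum of the $p$ smallest principal curvatures. The $p$-Ricci curvature is nonnegative if the sectional curvatures satisfy $\sum_{i=1}^pK(v,e_i)\ge0$ for all orthonormal $v,e_1,\ldots,e_p$. By averaging, this condition for $p=n-2$ implies $\Ric\ge0$, and $c_{n-2}\ge(n-2)\kappa$ implies $H\ge(n-1)\kappa$.

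The Weitzenb\"ock curvature on $p$-forms is $W^{[p]}=d\delta+\delta d-\nabla^*\nabla$. One has $W^{[1]}=\Ric$, and the local Hodge star conjugates $W^{[p]}$ to $W^{[n-p]}$. So for $n=3$ the conditions $W^{[2]}\ge0$ and $\Ric\ge0$ agree.

We put $\En(u)=\int_M|\nabla u|^2$ and $\rho=\operatorname{dist}(\cdot,\Sigma)$. The span of the first $m$ eigenfunctions of $\Delta$, the first one being constant, is denoted by $E_m$.

\subsection*{Reilly formulas}
For a vector field $Y$, write $Y=Y^\top+Y_\nu\nu$ along $\Sigma$. The divergence theorem for $\nabla_YY-(\dv Y)Y$ gives
\begin{multline}\label{ReillyY}
\int_M\big(\tr(\nabla Y\circ\nabla Y)+\Ric(Y,Y)-(\dv Y)^2\big)\\
+\int_\Sigma\big(\II(Y^\top,Y^\top)+HY_\nu^2\big)=-2\int_\Sigma Y_\nu\dv_\Sigma Y^\top .
\end{multline}
For $Y=\nabla u$ with $u=\hat f$, this is Reilly's formula
\begin{multline}\label{Reilly}
\Rl(u):=\int_M\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big)\\
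+\int_\Sigma\big(\II(\nabla f,\nabla f)+H(\DN f)^2\big)=2\int_\Sigma\Delta f\,\DN f .
\end{multline}

Let $J\colon\Sigma\to M$ be the inclusion. If $\omega$ is a $p$-form with $p\in\{1,2\}$, $J^*\omega=0$ and $\xi=i_\nu\omega$, then the formula of Raulot and Savo~\cite{RS1} reads
\begin{equation}\label{ReillyForms}
\int_M\big(|d\omega|^2+|\delta\omega|^2\big)=\int_M\big(|\nabla\omega|^2+\langle W^{[p]}\omega,\omega\rangle\big)+\int_\Sigma\big(H|\xi|^2-\II(\xi,\xi)\big),
\end{equation}
where the last term is absent for $p=1$. Orientability is not needed, since one can pass to the double cover.

We shall also use a theorem of Xia~\cite{X}: if $\Ric\ge0$ and $\II\ge\kappa>0$, then $\lambda_2\ge(n-1)\kappa^2$, with equality only for the Euclidean ball of radius $1/\kappa$.

\subsection*{Comparison geometry}
Assume now that $\Ric\ge0$ and $\II\ge0$. The letter $C$ denotes positive constants depending only on $n$. Distances and balls, also between and around points of $\Sigma$, refer to the length metric $d$ of $M$.

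Any two interior points are joined by a minimizing geodesic lying in the interior~\cite{BCGS}. The proofs of the Bishop--Gromov inequality and of the segment inequality~\cite{CC} therefore apply, and give
\begin{gather}
|B(x,R)|\le(R/r)^n|B(x,r)|,\qquad 0<r\le R,\label{doubling}\\
\int_B|v-v_B|^2\le Cr^2\int_{B(x,2r)}|\nabla v|^2,\qquad B=B(x,r).\label{Poincare}
\end{gather}
Here $v$ is Lipschitz and $v_B$ is its mean over $B$. By~\cite[Theorem 5.1]{HaK}, these two properties imply that for some $p=p(n)>2$
\begin{equation}\label{Sobolev}
\|v-v_M\|_p\le C\operatorname{diam}(M)\,\|\nabla v\|_2,
\end{equation}
with norms taken in the normalized volume measure.

Finally, the Jacobian of the normal exponential map of $\Sigma$ is at most $1$ up to the cut locus~\cite{HK}. If $\Sigma$ is disconnected, then $M$ is a Riemannian product of a closed manifold and an interval~\cite{I}.

\section{Proof of Theorem~\ref{ThSharp}}\label{SecSharp}

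By the min-max principle applied to $E_m$, inequality~\eqref{sharp} follows from the next statement.

\begin{proposition}\label{PropEnergy}
Under the assumptions of Theorem~\ref{ThSharp}, every harmonic function $u=\hat f$ satisfies
\begin{equation}\label{energy}
(n-1)\kappa\,\En(u)\le\int_\Sigma|df|^2.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Case (a).} As in~\cite{YY,K}, we use a form conjugate to $u$. The gain in dimension three comes from the fact that this form is closed.

Consider the problem $(d\delta+\delta d)\gamma=du$ for a $1$-form $\gamma$ with $J^*\gamma=0$ and $\delta\gamma|_\Sigma=0$. It is elliptic and self-adjoint, and its kernel consists of the closed and coclosed $1$-forms $\eta$ with $J^*\eta=0$, see~\cite{Sch}. Since $\Ric\ge0$ and $H>0$, formula~\eqref{ReillyForms} shows that such an $\eta$ is parallel and vanishes on $\Sigma$. So the kernel is trivial and a smooth solution $\gamma$ exists. The function $\delta\gamma$ is harmonic and vanishes on $\Sigma$, hence is zero. Thus $\beta=d\gamma$ satisfies
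$$
d\beta=0,\qquad\delta\beta=du,\qquad J^*\beta=0.
$$
Identify vectors with covectors, and let $e_j$ be an orthonormal frame. From $\delta\beta=-\sum i_{e_j}\nabla_{e_j}\beta$ and $\sum|e_j\wedge du|^2=(n-1)|du|^2$ we get
\begin{equation}\label{twistor}
|\nabla\beta|^2=\frac{|du|^2}{n-1}+\sum_j\Big|\nabla_{e_j}\beta+\frac{e_j\wedge du}{n-1}\Big|^2 .
\end{equation}
Put $\xi=i_\nu\beta$. We have $H|\xi|^2-\II(\xi,\xi)\ge c_{n-2}|\xi|^2$, so~\eqref{ReillyForms} and~\eqref{twistor} give
$$
\frac{n-2}{n-1}\,\En(u)\ge(n-2)\kappa\int_\Sigma|\xi|^2 .
$$
On the other hand, $\int_M\langle du,\delta\beta\rangle=-\int_\Sigma\langle df,\xi\rangle$ by Green's formula. Therefore
\begin{equation}\label{CS}
\En(u)^2\le\int_\Sigma|df|^2\int_\Sigma|\xi|^2\le\frac{\En(u)}{(n-1)\kappa}\int_\Sigma|df|^2,
\end{equation}
which proves~\eqref{energy}.

{\bf Case (b).} We use the weight $V=\rho-\kappa\rho^2/2$ of Xia and Xiong~\cite{XX}, and observe that only partial traces of its Hessian matter.

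Along a unit speed geodesic normal to $\Sigma$, and before the cut locus, let $S$ be the restriction of $-\nabla^2\rho$ to $(\nabla\rho)^\perp$. Take parallel orthonormal fields $e_1,\ldots,e_{n-2}$ orthogonal to the geodesic and put $s=\frac1{n-2}\sum S(e_i,e_i)$. The Riccati equation and assumption (b) give $s'\ge s^2$, and $s(0)\ge\kappa$. Hence $\rho\le1/\kappa$ on $M$, and $(1-\kappa\rho)s\ge\kappa$. Averaging gives $(1-\kappa\rho)\tr S\ge(n-1)\kappa$.

Put $T=\nabla^2V-(\tr\nabla^2V)g$. Off the cut locus $-\nabla^2V=\kappa\,d\rho^2+(1-\kappa\rho)S$, so $\nabla\rho$ is an eigenvector of $T$. For a unit vector $e\perp\nabla\rho$ we find
$$
T(\nabla\rho,\nabla\rho)=(1-\kappa\rho)\tr S,\qquad T(e,e)=\kappa+(1-\kappa\rho)\big(\tr S-S(e,e)\big).
$$
Thus $T\ge(n-1)\kappa g$ off the cut locus, which is a closed null set disjoint from $\Sigma$.

The function $\rho$ is locally semiconcave in the interior of $M$, see~\cite{MM}. So is $V$, being a smooth nondecreasing function of $\rho$. The distributional Hessian of $V$ is therefore a measure with negative semidefinite singular part. The singular part of $T$ is then positive semidefinite, and $T\ge(n-1)\kappa g$ on all of $M$ in the sense of measures.

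The vector field
$$
Z=\langle\nabla V,\nabla u\rangle\nabla u-|\nabla u|^2\nabla V+V\nabla_{\nabla u}\nabla u
$$
has bounded variation and is smooth near $\Sigma$, where $\langle Z,\nu\rangle=|df|^2$. By Bochner's formula,
$$
\dv Z=T(\nabla u,\nabla u)+V\big(|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\big);
$$
this is the identity behind the weighted Reilly formula of~\cite{QX}. Integrating, we obtain
\begin{equation}\label{weighted}
\int_\Sigma|df|^2\ge(n-1)\kappa\,\En(u)+\int_MV|\nabla^2u|^2 .
\end{equation}
Since $V\ge0$, this proves~\eqref{energy}.
\end{proof}

It remains to treat the equality case. Note that $\Sigma$ is connected, because $\lambda_2\ge(n-1)\kappa\sigma_2>0$. Suppose that equality holds in~\eqref{sharp} for some $m\ge2$, and write $\sigma=\sigma_m$, $\lambda=\lambda_m=(n-1)\kappa\sigma$. Choose a nonzero $f\in E_m$ orthogonal to the first $m-1$ Steklov eigenfunctions, and let $u=\hat f$. Then all inequalities in
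$$
\sigma\int_\Sigma f^2\le\En(u)\le\frac1{(n-1)\kappa}\int_\Sigma|df|^2\le\frac{\lambda}{(n-1)\kappa}\int_\Sigma f^2
$$
are equalities. Hence $\DN f=\sigma f$, $\Delta f=\lambda f$, and~\eqref{energy} is an equality.

{\bf Claim 1.} One has $\II\ge\kappa$ and $\nabla^2_\Sigma f=-\kappa\sigma f\,g|_\Sigma$.

In case (b), inequality~\eqref{weighted} forces $\nabla^2u=0$, so $\nabla_\Sigma^2f=-\sigma f\,\II$. Taking traces, $H=\lambda/\sigma=(n-1)\kappa$ on the dense set $\{f\ne0\}$. Together with $c_{n-2}\ge(n-2)\kappa$ this yields $\II=\kappa g|_\Sigma$, and the claim follows.

In case (a), equality in~\eqref{CS} gives $\xi=-df/((n-1)\kappa)$, and~\eqref{twistor} gives $\nabla_Y\beta=-Y\wedge du/(n-1)$ for all $Y$. Along $\Sigma$ we have $\beta=\nu\wedge\xi$. So for $Y$ tangent to $\Sigma$,
$$
\nabla_Y\beta=\nabla_Y\nu\wedge\xi+\nu\wedge\nabla^\Sigma_Y\xi .
$$
Comparing normal parts gives the formula for $\nabla_\Sigma^2f$. Comparing tangential parts gives $(\nabla_Y\nu-\kappa Y)\wedge df=0$. Thus, wherever $df\neq0$, at least $n-2$ principal curvatures equal $\kappa$, and the remaining one is at least $\kappa$ by the bound on $c_{n-2}$. The set $\{df\ne0\}$ is dense, so the claim holds.

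{\bf Claim 2.} One has $\sigma\le\kappa$.

By Claim 1 the function $|df|^2+\kappa\sigma f^2$ is constant. Hence $|\nabla u|^2=\mathrm{const}+\sigma(\sigma-\kappa)f^2$ on $\Sigma$. If $\sigma>\kappa$, the subharmonic function $|\nabla u|^2$ is nonconstant and attains its maximum at a boundary point where $f^2$ is maximal. At this point $df=0$, and so
$$
\tfrac12\partial_\nu|\nabla u|^2=\sigma f\,\nabla^2u(\nu,\nu)=\sigma f^2(\lambda-H\sigma)\le0 .
$$
This contradicts Hopf's lemma.

Now $\lambda_2\le\lambda\le(n-1)\kappa^2$ and $\II\ge\kappa$, so $M$ is a ball of radius $1/\kappa$ by Xia's theorem. On this ball the spherical harmonics of degree $j$ have Steklov eigenvalue $j\kappa$ and Laplace eigenvalue $j(j+n-2)\kappa^2$. Equality in~\eqref{sharp} thus holds exactly for $m\le n+1$. \qed

\section{Proof of Theorem~\ref{ThExample}}\label{SecExample}

We start from a piece of the Riemannian Schwarzschild metric on $\mathbb{R}^2\times\mathbb{S}^2$. Keeping its volume density fixed, we redistribute the mean curvature of the boundary equally among all directions. The resulting negative curvature appears only along the sphere factor, and is removed by shrinking that factor. The use of small spheres to realize a density is standard, see e.g.~\cite{L}.

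{\bf Step 1: the metric.} For $1\le R\le9/8$ put $a_0=2\sqrt{1-1/R}$ and consider
$$
\frac{dR^2}{1-1/R}+a_0^2\,d\theta^2=dr^2+a_0^2\,d\theta^2,\qquad\theta\in\mathbb{R}/2\pi\mathbb{Z},
$$
where $r\in[0,r_0]$ is the arclength from $R=1$. The substitution $R=1+s^2$, with $(s,\theta)$ as polar coordinates, shows that this is a smooth metric on the disc and that $R$ is a smooth function. Primes denote $d/dr$. Put
$$
A=a_0R^2,\qquad h=A'/A,\qquad k_0=a_0'/a_0 .
$$
From $R'=a_0/2$ one computes
$$
k_0=1/A,\qquad A'=4R-3,\qquad AA''=8R(R-1),
$$
and hence
\begin{equation}\label{flat}
-h'=k_0^2+\tfrac12(h-k_0)^2 .
\end{equation}
At $r=r_0$ we have $a_0=2/3$, $A=27/32$ and $h=16/9$.

Let $q=n-2\ge2$ and let $\tau>0$ be small. Choose a smooth nonincreasing function $\chi(r)$ with $\chi=1$ on $[0,r_0-\tau]$ and $\chi(r_0)=\frac3{2(n-1)}$. Put $k=\chi/A$. Since $4R-3\le3/2$,
\begin{equation}\label{krange}
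\frac h{n-1}\le k\le k_0,\qquad k(r_0)=\frac{h(r_0)}{n-1}.
\end{equation}
Define $a$ by $a'/a=k$ and $a=a_0$ on $[0,r_0-\tau]$. Then $a\le a_0$, and $a(r_0)\to2/3$ as $\tau\to0$. Put $b=(A/a)^{1/q}$ and $l=b'/b=(h-k)/q$. Near the centre $b=R^{2/q}$, so for every $\varepsilon>0$
$$
g=dr^2+a^2d\theta^2+\varepsilon^2b^2g_{\mathbb{S}^q}
$$
is a smooth metric on $\mathbb{D}^2\times\mathbb{S}^q$. The principal curvatures of the boundary are $k(r_0)$ and $l(r_0)$. By~\eqref{krange}, both equal
$$
\kappa=\frac{16}{9(n-1)} .
$$

{\bf Step 2: the curvature.} The eigenvalues of the Ricci tensor in the radial, angular and spherical directions are
$$
-h'-k^2-\frac{(h-k)^2}q,\qquad -k'-hk,\qquad\frac{q-1}{\varepsilon^2b^2}-l'-hl .
$$
The function $t\mapsto t^2+(h-t)^2/q$ increases for $t\ge h/(n-1)$. So the first eigenvalue is nonnegative by~\eqref{flat}, \eqref{krange} and $q\ge2$. The second equals $-\chi'/A\ge0$. In the third, $l'+hl$ is bounded and does not depend on $\varepsilon$. Since $q\ge2$, the third eigenvalue is positive for small $\varepsilon$.

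{\bf Step 3: the eigenvalues.} The function $\cos\theta$ shows that $\lambda_2\le a(r_0)^{-2}$. We claim that $\sigma_2\ge4/3$ for small $\varepsilon$.

By separation of variables, each nonzero Steklov eigenvalue $\sigma$ satisfies
$$
\sigma\,(A\phi^2)(r_0)=\int_0^{r_0}(\phi'^2+U\phi^2)A\,dr,\qquad U=\frac{j^2}{a^2}+\frac{\mu}{\varepsilon^2b^2},
$$
for a radial function $\phi$ with $\phi(r_0)\ne0$. Here $j\ge0$ is an integer, $\mu$ is an eigenvalue of $\mathbb{S}^q$, and $(j,\mu)\ne(0,0)$. If $j\ge1$, then $\phi=O(r)$ at the centre. Suppose that $z(r)$ satisfies $z'+z^2/A\le AU$ and $(z\phi^2)(0)=0$. Then
$$
\int_0^{r_0}(\phi'^2+U\phi^2)A\,dr\ge\int_0^{r_0}\Big(\phi'-\frac{z\phi}A\Big)^2A\,dr+(z\phi^2)(r_0),
$$
so $\sigma\ge(z/A)(r_0)$.

If $j\ge1$, take $z=R$. This is admissible because
$$
AU-z'-\frac{z^2}A\ge\frac{R^2}{a_0}-\frac{a_0}2-\frac1{a_0}=\frac{(R-1)^2(R+2)}{a_0R}\ge0 .
$$
If $j=0$, then $\mu\ge q$. Fix a smooth $z$ vanishing near $0$ with $z(r_0)=9/8$. It is admissible for all such $\mu$ once $\varepsilon$ is small. In both cases $\sigma\ge\frac98\cdot\frac{32}{27}=\frac43$, as claimed.

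Consequently,
$$
\frac{(n-1)\kappa\,\sigma_2}{\lambda_2}\ge\frac{16}9\cdot\frac43\cdot a(r_0)^2 .
$$
As $\tau\to0$, the right hand side tends to $\frac{256}{243}>\frac{21}{20}$. Choosing first $\tau$ and then $\varepsilon$ small completes the proof. \qed

\section{Proof of Theorem~\ref{ThWeyl}}\label{SecWeyl}

In this section $\Ric\ge0$ and $\II\ge0$, so all terms of $\Rl(u)$ in~\eqref{Reilly} are nonnegative. A subset of $\Sigma$ is called $r$-separated if its points are at mutual distance at least $r$ in $M$. For $m\ge2$, let $r_m$ be the largest $r$ for which $\Sigma$ contains an $r$-separated set of $m$ points. We shall bound $\sigma_m$ from above and $\lambda_m$ from below in terms of $r_m$.

\begin{lemma}\label{LemSteklov}
For $m\ge2$ one has $\sigma_m\le C/r_m$.
\end{lemma}

\begin{proof}
Let $r=r_m$ and let $x_1,\ldots,x_m$ be $r$-separated. The functions $v_i=(r/2-d(x_i,\cdot))_+$ are positive on disjoint sets. Every point of $B(x_i,r/8)$ lies within $r/8$ of its nearest boundary point, and the latter belongs to $\Sigma_i=\Sigma\cap B(x_i,r/4)$. The Jacobian bound of Section~\ref{background} gives $|B(x_i,r/8)|\le\frac r8|\Sigma_i|$. By~\eqref{doubling},
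$$
\En(v_i)\le|B(x_i,r/2)|\le Cr|\Sigma_i|\le\frac Cr\int_\Sigma v_i^2 .
$$
The min-max principle finishes the proof.
\end{proof}

The lower bound for $\lambda_m$ is harder, since the assumptions give no lower bound on the intrinsic curvature of $\Sigma$. We count eigenfunctions through the gradients of their harmonic extensions. The following lemma is in the spirit of the dimension estimates of Colding and Minicozzi~\cite{CM}.

\begin{lemma}\label{LemGram}
Let $B=B(x,r)$, and let $X_1,\ldots,X_k$ be smooth vector fields whose Gram matrix $G=(\langle X_i,X_j\rangle)$ satisfies $\int_BG\le I$. Then
$$
\sum_i\int_B|X_i|^2\le n+Cr^2\sum_i\int_{B(x,2r)}|\nabla X_i|^2 .
$$
\end{lemma}

\begin{proof}
Put $t=\tr G$ and $F=G/\sqrt t$, with $F=0$ where $t=0$. We use the Hilbert--Schmidt norm. The map $F$ is Lipschitz, and $|\nabla F|^2\le9\sum|\nabla X_i|^2$. Since $G$ has rank at most $n$, we have $t\le n|F|^2$. Next, $\tr(G(y)G(z))\ge0$, so the inequality of arithmetic and geometric means and symmetry give
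$$
|B|^2|F_B|^2=\iint\frac{\tr(G(y)G(z))}{\sqrt{t(y)t(z)}}\,dz\,dy\le\iint\frac{\tr(G(y)G(z))}{t(y)}\,dz\,dy\le|B| .
$$
Here both variables range over $B\cap\{t>0\}$, and the last step uses $\int_BG\le I$. Thus $\int_Bt\le n+n\int_B|F-F_B|^2$, and it remains to apply~\eqref{Poincare} to the entries of $F$.
\end{proof}

\begin{proposition}\label{PropCount}
Let $\{x_1,\ldots,x_P\}\subset\Sigma$ be an $r$-separated set, maximal under inclusion. Then for every $m$
$$
m\le(n+1)P+Cr^2\sum_{j=1}^m\lambda_j .
$$
\end{proposition}

\begin{proof}
The balls $B(x_l,2r)$ cover $\{\rho\le r\}$. By~\eqref{doubling}, no point lies in more than $C$ of the balls $B(x_l,8r)$. Let $u$ be harmonic with zero mean on each $B(x_l,2r)$. It has no more energy than the function $(1-\rho/r)_+u$, which has the same boundary values. Hence, by~\eqref{Poincare},
\begin{equation}\label{local}
\En(u)\le C\,Q(u),\qquad Q(u):=\sum_l\int_{B(x_l,4r)}|\nabla u|^2 .
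\end{equation}

Identify $E_m$ with the space of its harmonic extensions, and let $E'\subset E_m$ be defined by the above $P$ mean value conditions. Then $k=\dim E'\ge m-P$. Since $E'$ contains no nonzero constants, both $\En$ and $Q$ are positive definite on it. Choose a basis $u_1,\ldots,u_k$ of $E'$ which is $Q$-orthonormal and $\En$-orthogonal. Applying Lemma~\ref{LemGram} to the fields $\nabla u_i$ on each $B(x_l,4r)$ and summing over $l$, we get
\begin{equation}\label{count}
k=\sum_iQ(u_i)\le nP+Cr^2\sum_i\Rl(u_i).
\end{equation}

The form $\En$ is an inner product on $E_m/\mathbb{R}$. Let $L$ be the operator induced by $\Delta$ on this space. Formula~\eqref{Reilly} says that $\Rl(u)=2\En(Lu,u)$. Although $L$ need not be symmetric with respect to $\En$, the trace of $\Rl$ with respect to $\En$ is still $2\tr L=2\sum_{j\le m}\lambda_j$. Since $\Rl\ge0$, and $\En(u_i)\le C$ by~\eqref{local},
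$$
\sum_i\Rl(u_i)\le C\sum_i\frac{\Rl(u_i)}{\En(u_i)}\le C\sum_{j=1}^m\lambda_j .
$$
Substituting into~\eqref{count} gives the result.
\end{proof}

Proposition~\ref{PropCount} says nothing for $m\le n+1$. These indices are handled by the next estimate. Let $D$ be the diameter, in the metric $d$, of a component of $\Sigma$. If $\Sigma$ is disconnected, then $M$ is a product and both components have the same diameter.

\begin{proposition}\label{PropThird}
One has $\lambda_3\ge1/(CD^2)$.
\end{proposition}

\begin{proof}
If $M=X\times[0,\ell]$, then $\lambda_3=\lambda_2(X)\ge\pi^2/D^2$ by~\cite{ZY}. So assume that $\Sigma$ is connected, and rescale to $D=1$. We may suppose that $\lambda:=\lambda_3\le1$.

{\bf Step 1: reduction to $\operatorname{diam}M\le C$.} Fix $x\in\Sigma$, and let $u$ be the harmonic extension of a $\lambda_2$-eigenfunction. The set $\{x\}$ is maximal $2$-separated. Subtracting a constant from $u$ and using~\eqref{local}, we get $\En(u)\le C_1\int_{B(x,8)}|\nabla u|^2$ with $C_1=C_1(n)\ge1$.

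Put $R=64nC_1$, and suppose that some $y\in M$ has $d(x,y)=R$. By~\eqref{doubling},
$$
|B(x,8)|\le|B(y,R+8)|-|B(y,R-8)|\le\frac{16n}R|B(x,3R)| .
$$
Now apply~\eqref{Poincare} to $|\nabla u|$ on $B(x,3R)$. Since $\int_M|\nabla^2u|^2\le\Rl(u)=2\lambda_2\En(u)$, we obtain
$$
\int_{B(x,8)}|\nabla u|^2\le\frac{32n}R\En(u)+CR^2\lambda_2\En(u).
$$
It follows that $\lambda_2\ge1/C$, and we are done. So we may assume $M\subset B(x,R)$. Then~\eqref{Sobolev} holds with a dimensional constant. In the rest of the proof, $L^p$ norms on $M$ are normalized.

{\bf Step 2: a uniform bound for the heat flow on $\Sigma$.} For Lipschitz $f$ on $\Sigma$ put $N(f)=\|\nabla\hat f\|_2$. For $T>0$, let $K(T)$ be the least constant such that
$$
\osc(e^{-T\Delta}f)\le K(T)N(f)\qquad\text{for all such }f.
$$
It is finite, because $\sigma_2>0$ and $e^{-T\Delta}$ is bounded from $L^2$ to $L^\infty$. By the maximum principle it is nonincreasing in $T$. We prove $K(1)\le C$ by a truncation argument of De Giorgi type.

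Let $0<\tau<T\le1$, $N(f)=1$ and $f_t=e^{-t\Delta}f$. By~\eqref{Reilly}, $\frac d{dt}N(f_t)^2\le-\|\nabla^2\hat f_t\|_2^2$. So there is $t\in(0,\tau]$ with $N(f_t)\le1$ and $\|\nabla^2\hat f_t\|_2\le\tau^{-1/2}$. Let $v$ be $\hat f_t$ minus its mean over $M$. Applying~\eqref{Sobolev} to $v$ and to $|\nabla v|$ gives $\|v\|_p\le C$ and $\|\nabla v\|_p\le C\tau^{-1/2}$.

For $s>0$ write $v=v_1+v_2$, where $v_1=\max(-s,\min(v,s))$. The gradient of $v_2$ vanishes almost everywhere outside $\{|v|>s\}$. The Dirichlet principle and the inequalities of H\"older and Chebyshev give
$$
N(v_2|_\Sigma)\le\|\nabla v_2\|_2\le C\tau^{-1/2}s^{1-p/2}.
$$
Applying $e^{-(T-t)\Delta}$ to $v_1|_\Sigma$ and $v_2|_\Sigma$, we find
$$
\osc f_T\le2s+CK(T-\tau)\,\tau^{-1/2}s^{1-p/2}.
$$
The choice $s=(\tau^{-1/2}K(T-\tau))^{2/p}$ yields $K(T)\le C(\tau^{-1/2}K(T-\tau))^{2/p}$. For $T_j=\frac12+2^{-j}$, $j\ge1$, this means
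$$
\log K(T_j)\le Cj+\frac2p\log K(T_{j+1}).
$$
Since $2/p<1$ and $K(T_j)\le K(1/2)<\infty$, iteration gives $K(1)\le C$.

{\bf Step 3: a rotation field.} Let $\mathcal F$ be the span of the second and third eigenfunctions of $\Delta$, with the Euclidean norm $N$, and let $L=\Delta|_{\mathcal F}$. By~\eqref{Reilly}, the symmetric part $L_s$ of $L$ is nonnegative, and $\tr L_s=\tr L\le2\lambda$. If $\pm\alpha$ are the off-diagonal entries of the antisymmetric part, then $\det L_s+\alpha^2=\det L\le\lambda^2$. Hence $\|L\|\le3\lambda\le3$. Every $f\in\mathcal F$ has zero mean and equals $e^{-\Delta}(e^Lf)$. So Step 2 and the maximum principle give $\sup_M|\hat f|\le CN(f)$.

Take an orthonormal basis $\varphi,\psi$ of $\mathcal F$ and put $u=\hat\varphi$, $v=\hat\psi$. Then
\begin{equation}\label{uv}
|u|+|v|\le C,\qquad\Rl(u)+\Rl(v)=2|M|\tr L\le4\lambda|M| .
\end{equation}
Let $G$ be the Gram matrix of $\nabla u,\nabla v$, and let $Y=u\nabla v-v\nabla u$. Then $\dv Y=0$. Splitting $\nabla Y$ into its symmetric and antisymmetric parts gives
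$$
\tr(\nabla Y\circ\nabla Y)=|u\nabla^2v-v\nabla^2u|^2-2\det G .
$$
Moreover, $\dv_\Sigma Y^\top=\psi\Delta\varphi-\varphi\Delta\psi=\Pi(\varphi,\psi)$ for a quadratic form $\Pi$ with constant coefficients bounded by $C\lambda$. Hence
$$
\Big|\int_\Sigma Y_\nu\dv_\Sigma Y^\top\Big|=\Big|\int_M\langle Y,\nabla(\Pi(u,v))\rangle\Big|\le C\lambda|M| .
$$
Insert $Y$ into~\eqref{ReillyY}, as in Bochner's argument for Killing fields. The Hessian and curvature terms are at most $C(\Rl(u)+\Rl(v))$, because $u$ and $v$ are bounded. By~\eqref{uv} we conclude that
\begin{equation}\label{det}
\int_M\det G\le C\lambda|M| .
\end{equation}

On the other hand, let $w$ be any of the three functions $|\nabla u|$, $|\nabla v|$, $|\nabla(u+v)|/\sqrt2$. Then $\|w\|_2=1$ and $\|\nabla w\|^2_2\le4\lambda$, so $\|w-1\|_2\le C\sqrt\lambda$ by~\eqref{Sobolev}. If $\lambda$ is below a small dimensional constant, all three functions are within $1/100$ of $1$ on a set of volume at least $|M|/2$. On this set $\det G\ge1/2$. Then~\eqref{det} gives $\lambda\ge1/C$.
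\end{proof}

We can now finish the proof of Theorem~\ref{ThWeyl}. By Lemma~\ref{LemSteklov} it suffices to show that
\begin{equation}\label{lower}
\lambda_m\ge\frac1{Cr_m^2}\qquad\text{for }m\ge3 .
\end{equation}
Put $r=4(n+2)r_m$. If $r>D$, then~\eqref{lower} follows from Proposition~\ref{PropThird}.

Let $r\le D$, and take a maximal $r$-separated set $\{x_1,\ldots,x_P\}$. The component of $\Sigma$ through $x_l$ contains a point at distance at least $r/2$ from $x_l$. Being connected, it contains points at distances $2jr_m$ from $x_l$ for $j=0,\ldots,n+1$. Together, these $(n+2)P$ points are $2r_m$-separated. By the definition of $r_m$ we must have $(n+2)P<m$. Proposition~\ref{PropCount} now gives
$$
\frac m{n+2}\le m-(n+1)P\le Cr^2m\lambda_m,
$$
which is~\eqref{lower}. \qed

\section{Proof of Corollary~\ref{Cor}}\label{SecCor}

Put $H_0=(n-1)\kappa$. In terms of the inner product of $L^2(\Sigma)$, formula~\eqref{Reilly} gives
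\begin{equation}\label{ReillyK}
\kappa\langle\Delta f,f\rangle+H_0\|\DN f\|^2\le2\langle\Delta f,\DN f\rangle,
\end{equation}
or equivalently $\|H_0\DN f-\Delta f\|^2\le\|\Delta f\|^2-H_0\kappa\langle\Delta f,f\rangle$. In particular, each nonzero $\lambda_j$ is at least $H_0\kappa$. So for $f\in E_m$ the right hand side is at most $(\lambda_m^2-H_0\kappa\lambda_m)\|f\|^2$. By the min-max principle,
\begin{equation}\label{WXall}
\sigma_m\le\frac{\lambda_m+\sqrt{\lambda_m^2-(n-1)\kappa^2\lambda_m}}{(n-1)\kappa}\le\frac{2\lambda_m}{(n-1)\kappa}.
\end{equation}
This proves the bound with the factor $2$, and shows that $\Sigma$ is connected.

Applying~\eqref{ReillyK} to a $\sigma_2$-eigenfunction gives Escobar's bound $\sigma_2\ge\kappa/2$ from~\cite{E}. By Lemma~\ref{LemSteklov}, $r_2=D\le C/\kappa$; compare the spectral argument for compactness in~\cite{F}.

If $x_1,\ldots,x_m$ are $r_m$-separated, the balls $B(x_i,r_m/2)$ are disjoint and lie in $B(x_1,2D)$, which in turn lies in each $B(x_i,3D)$. So $m\le(6D/r_m)^n$ by~\eqref{doubling}. For $m\ge3$, inequality~\eqref{lower} then gives $\sqrt{\lambda_m}\ge\kappa m^{1/n}/C$, and~\eqref{weyl} yields $\sigma_m\le Cm^{-1/n}\lambda_m/\kappa$. The indices $m\le2$ are covered by~\eqref{WXall} after enlarging the constant. \qed

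\section{Comparison with earlier results}

Besides~\cite{K}, the closest result is the following one, stated with our indexing.

\begin{theorem}[Xia, Xiong~\cite{XX}]
If $M$ has nonnegative sectional curvature and $\II\ge\kappa>0$, then~\eqref{sharp} holds for all $m$. For $m=2$, equality holds only on the Euclidean ball of radius $1/\kappa$.
\end{theorem}

For $n=3$, this theorem has a better constant than~\cite{K} but a stronger assumption. Theorem~\ref{ThSharp}(a) gives the better constant under the weaker assumption. The loss in~\cite{K} comes from the estimate of~\cite{RS2}, which treats all forms at once and is not sharp in low degree. For $n\ge4$, Theorem~\ref{ThSharp}(b) weakens both assumptions of Xia and Xiong, and allows nonconvex boundaries.

\begin{remark}
In~\cite{K} the condition $\Ric\ge0$ is used, but is regarded as a consequence of $W^{[2]}\ge0$. For $n\ge4$ it has to be assumed separately, as we do. Indeed, for small $\varepsilon>0$ the metric $dt^2+\cosh^2(\varepsilon t)g_{\mathbb{S}^{n-1}}$ on $[-1,1]\times\mathbb{S}^{n-1}$ has $W^{[2]}>0$, being close to the product metric. Its boundary is strictly convex and disconnected, so $\lambda_2=0<\sigma_2$.
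\end{remark}

Under the assumptions $\Ric\ge0$ and $\II\ge\kappa$, Wang and Xia~\cite{WX} proved the case $m=2$ of the first inequality in~\eqref{WXall}. Our proof for all $m$ is a variant of theirs. Theorem~\ref{ThExample} shows that the square root term cannot be dropped when $n\ge4$.

Under the same assumptions Escobar conjectured the lower bound $\sigma_2\ge\kappa$. This was recently disproved by Sun, Wang and Wang~\cite{SWW} and, in dimension three, by Girouard and H\'eli\`ere~\cite{GH}. Their examples are deformations of the Euclidean ball with small $\sigma_2$, whereas ours needs a large ratio $\sigma_2/\lambda_2$ and is built differently. Note that for $n=3$ Escobar's lower bound fails, while the upper bound~\eqref{sharp} holds.

Finally, estimates of the form $|\sigma_m-\sqrt{\lambda_m}|\le\mathrm{const}$ were obtained by Provenzano and Stubbe~\cite{PS}, Xiong~\cite{Xi}, and Colbois, Girouard and Hassannezhad~\cite{CGH}. For a fixed manifold and large $m$ they are more precise than~\eqref{weyl}. Their constants, however, depend on two-sided curvature bounds or on the width of a collar of $\Sigma$. The constant in~\eqref{weyl} depends on the dimension alone.

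\begin{thebibliography}{99}

\bibitem{BCGS} R.~Bartolo, E.~Caponio, A.~V.~Germinario, M.~S\'anchez, \emph{Convex domains of Finsler and Riemannian manifolds}, Calc. Var. Partial Differential Equations 40 (2011).

\bibitem{CC} J.~Cheeger, T.~H.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CGH} B.~Colbois, A.~Girouard, A.~Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. 278 (2020).

\bibitem{CM} T.~H.~Colding, W.~P.~Minicozzi II, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997).

\bibitem{E} J.~F.~Escobar, \emph{The geometry of the first non-zero Stekloff eigenvalue}, J. Funct. Anal. 150 (1997).

\bibitem{F} Y.~Fujitani, \emph{A remark on the compactness of manifolds with non-negative Ricci curvature and uniformly convex boundary}, arXiv:2611.04866.

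\bibitem{GH} A.~Girouard, T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem{HaK} P.~Haj{\l}asz, P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).

\bibitem{HK} E.~Heintze, H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{I} R.~Ichida, \emph{Riemannian manifolds with compact boundary}, Yokohama Math. J. 29 (1981).

\bibitem{K} M.~Karpukhin, \emph{Bounds between Laplace and Steklov eigenvalues on nonnegatively curved manifolds}, arXiv:1512.09038.

\bibitem{L} J.~Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003).

\bibitem{MM} C.~Mantegazza, A.~C.~Mennucci, \emph{Hamilton--Jacobi equations and distance functions on Riemannian manifolds}, Appl. Math. Optim. 47 (2003).

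\bibitem{PS} L.~Provenzano, J.~Stubbe, \emph{Weyl-type bounds for Steklov eigenvalues}, J. Spectr. Theory 9 (2019).

\bibitem{QX} G.~Qiu, C.~Xia, \emph{A generalization of Reilly's formula and its applications to a new Heintze--Karcher type inequality}, Int. Math. Res. Not. (2015).

\bibitem{RS1} S.~Raulot, A.~Savo, \emph{A Reilly formula and eigenvalue estimates for differential forms}, J. Geom. Anal. 21 (2011).

\bibitem{RS2} S.~Raulot, A.~Savo, \emph{On the first eigenvalue of the Dirichlet-to-Neumann operator on forms}, J. Funct. Anal. 262 (2012).

\bibitem{Sch} G.~Schwarz, \emph{Hodge decomposition --- a method for solving boundary value problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{SWW} J.~Sun, L.~Wang, T.~Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem{WX} Q.~Wang, Changyu Xia, \emph{Sharp bounds for the first non-zero Stekloff eigenvalues}, J. Funct. Anal. 257 (2009).

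\bibitem{X} Changyu Xia, \emph{Rigidity of compact manifolds with boundary and nonnegative Ricci curvature}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{XX} Chao Xia, C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. 7 (2024); arXiv:1907.07340.

\bibitem{Xi} C.~Xiong, \emph{Comparison of Steklov eigenvalues on a domain and Laplacian eigenvalues on its boundary in Riemannian manifolds}, J. Funct. Anal. 275 (2018).

\bibitem{YY} L.~Yang, C.~Yu, \emph{A higher dimensional generalization of Hersch--Payne--Schiffer inequality for Steklov eigenvalues}, arXiv:1508.06026.

\bibitem{ZY} J.~Q.~Zhong, H.~C.~Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984).

\end{thebibliography}

\end{document}
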